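# Polarized pushouts over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi:Y\to X$ be a surjection of algebraic spaces proper over a Noetherian scheme, and let $L$ be a line bundle on $X$ with $\pi^*L$ semi-ample. We prove that $L$ is semi-ample exactly when $L$-equivalence is bounded and $L$ is torsion on every curve, reduced or not, on which it is numerically trivial. Keel proved this over the algebraic closure of a finite field, where the last condition is automatic. One consequence is a form of Keel's basepoint freeness theorem valid in characteristic zero.

## §0 Introduction and statement of results

Semi-ampleness need not descend along a proper surjection onto a non-normal space. Keel [Keel03] found the exact obstruction over $\overline{\mathbb F}_p$. He also noted that over other fields his criterion fails, already for a nodal cubic. We show that failure on a curve is the only further obstruction. This holds in every characteristic and over any Noetherian base, provided curves are allowed to have nilpotents.

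**0.0 Definition.** Let $X$ be an algebraic space proper over a Noetherian scheme $S$, and $L$ a line bundle on $X$. Semi-ample always means semi-ample over $S$.

A **curve** in $X$ is a closed subspace of dimension at most one of $X\times_S\operatorname{Spec}(\mathcal O_{S,s}/\mathfrak m_s^n)$, for some $s\in S$ and $n\ge1$. A closed subspace supported in a fibre is **$L$-trivial** if $L$ is numerically trivial on it.

Following [Keel03], two closed points of a proper space over an algebraically closed field are **$L$-equivalent** if some connected $L$-trivial curve contains both. The relation is **bounded** if these curves can be chosen with a bounded number of irreducible components. Over $S$, we call $L$-equivalence bounded if it is bounded on each geometric fibre $X_{\bar s}=X\times_S\operatorname{Spec}\overline{\kappa(s)}$. The bound may depend on $s$.

**0.1 Theorem.** *Let $\pi:Y\to X$ be a surjection of algebraic spaces proper over a Noetherian scheme $S$. A line bundle $L$ on $X$ is semi-ample iff*

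1. *$\pi^*L$ is semi-ample,*
2. *$L$-equivalence is bounded, and*
3. *$L|_C$ is torsion for every $L$-trivial curve $C$ in $X$.*

*Over points $s$ of positive characteristic it suffices to check (3) on reduced curves.*

Over $\overline{\mathbb F}_p$ numerically trivial line bundles are torsion, so (3) is automatic and we recover [Keel03, 0.1].

In general no condition can be dropped. For (1) see [Totaro09], and for (3) take the nodal cubic. In (4.3) we show that (2) is needed over $\mathbb C$. Non-reduced curves are needed in (3) even when $X$ is a seminormal complex variety with smooth normalisation; see (4.2).

Here are three consequences. For nef $L$, let $\mathbb E(L)$ be the exceptional locus, the reduced union of the positive dimensional subvarieties on which $L$ is not big. In positive characteristic $L$ is semi-ample once $L|_{\mathbb E(L)}$ is, but in characteristic zero this is false [Keel99]. Condition (3) accounts for the whole difference.

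**0.2 Corollary.** *Let $L$ be a nef line bundle on a projective scheme over any field. The following are equivalent.*

* *$L$ is semi-ample.*
* *$L|_{\mathbb E(L)}$ is semi-ample, and $L$ is torsion on all $L$-trivial curves.*
* *$L$ is semi-ample on the normalisation of $\mathbb E(L)$, $L$-equivalence is bounded, and $L$ is torsion on all $L$-trivial curves.*

**0.3 Corollary.** *If $\pi$ has geometrically connected fibres, for instance if $Y=X_{\rm red}$, then (2) can be omitted from (0.1).*

Over large fields the uniformity in (2) can also be removed.

**0.4 Corollary.** *Let $S=\operatorname{Spec}k$, with $k$ algebraically closed of infinite transcendence degree over its prime field, e.g. $k=\mathbb C$. Then $L$ is semi-ample iff $\pi^*L$ is semi-ample and $L$ is torsion on every closed subspace whose support is the closure of an $L$-equivalence class.*

We show in (4.4) that (0.4) is false over $\overline{\mathbb F}_p$. We have not settled the remaining fields.

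**0.5 Question.** Does (0.4) hold over $\overline{\mathbb Q}$, or over $\overline{\mathbb F_p(t)}$?

Much has been proved in positive characteristic since [Keel03]. Kollár constructed quotients by finite set-theoretic equivalence relations [Kollár12]. Bhatt and Scholze proved proper descent for line bundles up to $p$-th powers [BS17]. Cascini and Tanaka showed that relative semi-ampleness can be checked on fibres [CT20]. The characteristic $p$ case of (0.1) is close to a combination of these results, and we claim little novelty for it. Witaszek extended them to mixed characteristic [Witaszek22], [Witaszek21], taking the corresponding conclusion over $\mathbb Q$ as a hypothesis.

The main new content of (0.1) is in characteristic zero, where quotients by finite set-theoretic equivalence relations need not exist [Kollár12, §2]. There, Birkar reduced semi-ampleness of a nef bundle to semi-ampleness on some thickening of $\mathbb E(L)$ [Birkar17]; we use this for (0.2). Torsion conditions on nodal curves occur in the semi-ampleness theorem for Hodge bundles in [BFMT25], and in a gluing criterion for seminormal complex spaces stated in [HLS26]. The proof of (0.1) does not rely on any of these results.

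### Content overview

The rest of §0 states the technical result on pushouts, (0.9), which is proved in §1. We deduce (0.1) in §2 and the corollaries in §3. The counterexamples are in §4.

*Notation and conventions.* All statements are local on $S$, so $S$ is affine from now on. The letter $\Omega$, without a subscript, denotes an algebraically closed field with a map $\operatorname{Spec}\Omega\to S$. We write $L^m$ for $L^{\otimes m}$, and freely replace line bundles by positive powers. For Stein factorisation, formal functions, dévissage, Chow's lemma and topological invariance of the étale site for algebraic spaces, see [Stacks].

### Pushouts

**0.6 Notation.** A **gluing datum** $\mathcal G$ consists of a projective $S$-scheme $Z$ with an ample line bundle $A$, two finite $S$-morphisms $f,g:\Gamma\to Z$, and an isomorphism $\varphi:g^*A\to f^*A$. A section $\sigma$ of $A^m$ is **invariant** if $\varphi(g^*\sigma)=f^*\sigma$. The datum is **free** if some positive power of $A$ is generated by invariant sections.

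If $Z=X_1\sqcup X_2$, with $f$ mapping to $X_1$ and $g$ to $X_2$, freeness says that there is a polarized pushout in the sense of [Keel03, 0.12], compatible with $\varphi$.

Let $T=\operatorname{Spec}_Z\bigoplus_{m\in\mathbb Z}A^m$, so that sections of $A^m$ are functions on $T$ homogeneous of degree $m$. The relations $f(\gamma)\sim g(\gamma)$ generate an equivalence relation on $Z(\Omega)$. Their lifts by $\varphi$ generate one on $T(\Omega)$.

We view $Z(\Omega)$ as a graph with edge set $\Gamma(\Omega)$. A **chain** is a path in this graph, with edges traversed in either direction, and a **loop** is a closed chain. Composing $\varphi^{\pm1}$ around a loop gives its **multiplier** in $\Omega^\times$.

**0.7 Conditions.**

**(F)** For every $\Omega$, the equivalence classes in $T(\Omega)$ are finite.

**(I)** Let $s\in S$ have characteristic zero, and let $E$ be a finite set of closed points of $Z_s$. Then for some $m>0$ there are generators $e_z$ of $A^m\otimes\widehat{\mathcal O}_{Z,z}$, for $z\in E$, such that $\varphi(g^*e_{g(\gamma)})=f^*e_{f(\gamma)}$ over $\widehat{\mathcal O}_{\Gamma,\gamma}$ whenever $f(\gamma),g(\gamma)\in E$.

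Neither condition changes when $A$ is replaced by a power. Both are inherited under pullback, in the following sense. Let $\Gamma'\rightrightarrows Z'$ be a second datum, whose bundle is pulled back along a finite map $Z'\to Z$. Suppose each connected component of $\Gamma'$ maps, compatibly with all the structure, either to $\Gamma$ or to the diagonal of $Z$. Then (F) and (I) pass to the second datum. In particular they pass to closed subschemes of $\Gamma$.

**0.8 Lemma.** *Suppose the classes in $Z(\Omega)$ are finite for every $\Omega$, and that for every $s$ the multipliers of loops over $\overline{\kappa(s)}$ are roots of unity. Then (F) holds.*

*Proof.* The loops over $s$ with given length and directions are the points of a projective $\overline{\kappa(s)}$-scheme. The multiplier is a unit on this scheme, so it is constant on the geometric points of each connected component. Thus multipliers over any $\Omega$ are roots of unity.

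A class in $Z(\Omega)$ is a finite graph, so its multipliers form a finitely generated torsion group, which is finite. A class in $T(\Omega)$ above it meets each fibre of $T\to Z$ in at most one orbit of this group. ∎

**0.9 Theorem: Polarized pushouts.** *A gluing datum is free iff it satisfies (F) and (I).*

Over $\overline{\mathbb F}_p$ condition (I) is empty, and by (0.8) we obtain the existence statement of [Keel03, 0.17] for ample bundles.

Note how little (I) asks. One formal trivialisation does not by itself supply any non-constant invariant function. The passage to enough invariant sections is global, and takes place in (1.3) and (1.4). These replace the use of Frobenius. The surrounding induction, by conductors and symmetric functions, is modelled on [Keel03, §1] and [Kollár12, §4].

## §1 Proof of (0.9)

Invariant sections commute with localisation on $S$, and their common zero locus is proper over $S$. So in proving freeness we may assume that $S$ is local. All schemes then have finite Krull dimension, and finite maps preserve the dimensions of closed subsets.

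**1.1 Lemma.** *Let $\Gamma_1\subset\Gamma$ be a closed subscheme such that $\mathcal G|_{\Gamma_1}$ is free. After replacing $A$ by a power, there are a finite surjection $q:Z\to Z_1$ and an ample $A_1$ with $A=q^*A_1$, such that $qf=qg$ and $\varphi$ is the identity on $\Gamma_1$.*

*The induced datum $\Gamma\rightrightarrows Z_1$ satisfies (F), respectively (I), if $\mathcal G$ does. If it is free, so is $\mathcal G$.*

*Proof.* Generating $\Gamma_1$-invariant sections define a finite map $u:Z\to\mathbb P^N_S$ with $uf=ug$ on $\Gamma_1$. Let $Z_1$ be the relative spectrum of the equaliser of $u_*\mathcal O_Z\rightrightarrows(uf)_*\mathcal O_{\Gamma_1}$, and let $A_1$ be the pullback of $\mathcal O(1)$. With $h=qf|_{\Gamma_1}$, the sequence
$$0\to\mathcal O_{Z_1}\to q_*\mathcal O_Z\xrightarrow{f^*-g^*}h_*\mathcal O_{\Gamma_1}$$
is exact, and it stays exact after flat base change on $Z_1$.

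Given $E\subset Z_1$ as in (I), apply (I) to $q^{-1}E$. Base change to $\widehat{\mathcal O}_{Z_1,y}$, for $y\in E$, shows that the family $(e_z)_{q(z)=y}$ descends to a formal generator at $y$. This proves (I) on $Z_1$.

Next base change to the strict henselisation at $y\in Z_1(\Omega)$. The last two terms become products of local rings, indexed by the $\Omega$-points of $Z$ and $\Gamma_1$ over $y$. Each $\Gamma_1$-class over $y$ gives an idempotent of the kernel, which is a local ring. So there is just one such class. The fibres of $T(\Omega)\to T_1(\Omega)$, where $T_1$ is the torsor of $A_1$, therefore lie in classes. Hence the classes downstairs are images of classes upstairs, which proves (F) on $Z_1$.

The last assertion follows by pulling back sections. ∎

**1.2 Derivations.** Let $M$ be a coherent sheaf on $Z$. A **derivation of $A$ into $M$** is a family of $\mathcal O_S$-linear sheaf maps $\delta:A^m\to M\otimes A^m$, for $m\in\mathbb Z$, satisfying the Leibniz rule. In degree zero it gives an $\mathcal O_Z$-linear map $\theta:\Omega_{Z/S}\to M$. For a local generator $e$ of $A$,
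$$\delta(ae^m)=\Big(\theta(da)+ma\,\frac{\delta e}{e}\Big)e^m. \tag{1.2.1}$$

A derivation defines a datum $\mathcal G(\delta)$. Here $\Gamma=\operatorname{Spec}(\mathcal O_Z\oplus M)$ with $M^2=0$, the map $f$ is the projection, and $g,\varphi$ are given by $\varphi(g^*\sigma)=f^*\sigma+\delta\sigma$. The invariant sections are those killed by $\delta$. Condition (I) says that at each closed point of a characteristic zero fibre, the completion of $\delta$ kills a generator of some positive power of $A$.

Conversely, suppose $\Gamma_0\subset\Gamma$ is defined by an ideal $\mathcal N$ of square zero, and that $f=g=h$ and $\varphi$ is the identity on $\Gamma_0$. Then $\delta\sigma=\varphi(g^*\sigma)-f^*\sigma$ is a derivation into $h_*\mathcal N$. The data $\mathcal G$ and $\mathcal G(\delta)$ have the same invariant sections, global or formal.

The next lemma is the argument behind Bott's vanishing theorem for foliations [Bott70], expressed with Atiyah classes [Atiyah57].

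**1.3 Lemma.** *Let $V$ be an integral projective scheme over a field $\kappa$ of characteristic zero, $A$ an ample line bundle, and $\delta$ a $\kappa$-linear derivation of $A$. If $\delta e/e$ lies in $\theta(\Omega_V)$ for every local generator $e$, then $\delta$ vanishes at the generic point.*

*Proof.* It suffices to show that $\theta$ vanishes generically. Let $r=\dim V$. If $r=0$ then $\Omega_V=0$. Otherwise suppose that $K=\ker\theta$ has rank less than $r$.

On an affine cover choose generators $e_i$ and forms $\omega_i$ with $\theta(\omega_i)=\delta e_i/e_i$. The cocycle
$$d\log(e_i/e_j)-\omega_i+\omega_j$$
takes values in $K$ and represents $\pm c_1(A)\in H^1(V,\Omega_V)$.

Let $\nu:V'\to V$ be a projective resolution. Then $c_1(\nu^*A)$ comes from $H^1(V',K')$ for a subsheaf $K'\subset\Omega_{V'}$ of rank less than $r$. The map $K'^{\otimes r}\to\Omega^r_{V'}$ is zero, so $c_1(\nu^*A)^r=0$ in $H^r(V',\Omega^r_{V'})$. But the trace of this class is, up to sign, the intersection number $(A^r)$, which is non-zero in $\kappa$. ∎

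**1.4 Proposition.** *Suppose $\mathcal G$ satisfies (I), and $\Gamma_0\subset\Gamma$ is defined by a nilpotent ideal $\mathcal N$. If $\mathcal G|_{\Gamma_0}$ is free, then so is $\mathcal G$.*

*Proof.* We induct on $n=\dim\operatorname{Supp}\mathcal N$, for all data at once. The case $\mathcal N=0$ is trivial.

Filter $\mathcal N$ by ideals whose successive quotients are modules on integral closed subschemes of its support. Treating one step at a time, we may assume $\mathcal N$ itself is such a module. Then $\mathcal N^2=0$. By (1.1) and (1.2) we may assume that $\mathcal G=\mathcal G(\delta)$, where $M$ is an $\mathcal O_V$-module and $V\subset Z$ is integral of dimension at most $n$.

Let $s$ be the image in $S$ of the generic point of $V$. If $s$ has characteristic $p>0$, then $pM=0$. All $p$-th powers are then invariant, and we are done. So assume $s$ has characteristic zero.

Let $I$ be the ideal of $V$. Since $IM=0$, the map $\delta:I\to M$ is $\mathcal O_Z$-linear. Call its image $M_1$. By (1.2.1) we have $\mathcal O_Z$-linear surjections
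$$\delta:I\otimes A^m\to M_1\otimes A^m, \tag{1.4.1}$$
each a twist of the one for $m=0$. Modulo $M_1$, $\delta$ induces a derivation $\bar\delta$ of $A|_V$ into $M/M_1$. Let $M'\subset M/M_1$ be the coherent subsheaf generated by the images of $\theta(\Omega_{Z/S})$ and of the elements $\delta e/e$.

Let $z$ be a closed point of $V_s$, and $e$ a generator of $A$ at $z$. By (I), the completion of $\delta$ kills $ue^m$ for some $m>0$ and some unit $u\in\widehat{\mathcal O}_{Z,z}$. Thus
$$m\,\frac{\delta e}{e}=-\frac{\delta u}{u}$$
lies in the completion of the submodule $\theta(\Omega_{Z/S})_z\subset M_z$. Since $m$ is invertible at $z$ and completion is faithfully flat, $\delta e/e$ lies in $\theta(\Omega_{Z/S})_z$.

So (1.3) applies to $\bar\delta$ on the integral projective $\kappa(s)$-scheme $V_s$. It shows that $M'$ vanishes at the generic point of $V$. Hence $\dim\operatorname{Supp}M'<n$.

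Regard $\bar\delta$ as a derivation of $A$ on $Z$ into $M'$. It satisfies (I), because completion is exact. Apply the inductive hypothesis to $\mathcal G(\bar\delta)$, with $\Gamma_0=Z$. We find that some $A^m$ is generated by sections $\sigma$ with $\delta\sigma\in H^0(M_1\otimes A^m)$.

Powers of these sections have the same property. By Serre vanishing we may therefore assume that (1.4.1) is surjective on global sections. Subtracting a section of $I\otimes A^m$ from each $\sigma$, we obtain invariant sections with no common zero on $V$. Finally, the sections of $I^2\otimes A^m$ are invariant, and for large $m$ they have no common zero outside $V$. ∎

*Proof of (0.9).* Suppose $\mathcal G$ is free. Generating invariant sections define a quasi-finite map $T\to\mathbb A^{N+1}_S$ that is constant on classes. This gives (F). By prime avoidance, some form in these sections vanishes at no point of a given finite set $E$. This gives (I).

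For the converse we induct on $d=\dim\Gamma$, the case $\Gamma=\emptyset$ being trivial. By (1.4) we may assume $\Gamma$ is reduced. We may then replace $Z$ by the reduced subscheme $f(\Gamma)\cup g(\Gamma)$. Indeed, sections of high powers of $A$ extend from this subscheme to $Z$, and sections vanishing on it are invariant.

Now $Z$ is reduced of dimension $d$. Let $\eta_i$ be the generic points of its $d$-dimensional components. Both $f$ and $g$ send the generic point of any $d$-dimensional component of $\Gamma$ to one of the $\eta_i$.

*Step 1: rational invariants.* Assume $A$ is generated by finitely many sections, and let $\sigma$ be one of them. For $t\in T(\Omega)$ lying over some $\eta_i$, let $O_t$ be its class, which is finite by (F). The number $|O_t|$ depends only on $i$. Indeed, the relation commutes with scaling, and since $f$ and $g$ are finite, classes do not change under extension of algebraically closed fields.

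For a sufficiently divisible $N$, define $c_j(t)$ by
$$\prod_{t'\in O_t}\big(x-\sigma(t')\big)^{N/|O_t|}=x^N+c_1(t)x^{N-1}+\dots+c_N(t).$$
Then $c_j$ is constant on classes and homogeneous of degree $j$. If $t$ is $\kappa(\eta_i)$-rational, its class is Galois stable. The product without the exponents then has coefficients in the perfect closure of $\kappa(\eta_i)$. So for $N$ sufficiently divisible, $c_j(t)\in\kappa(\eta_i)$.

Thus $c_j$ is a rational section of $A^j$ on the $d$-dimensional components. On the other components define $c_j$ using the polynomial $(x-\sigma)^N$. On all of $Z$ we then have
$$\sigma^N+c_1\sigma^{N-1}+\dots+c_N=0. \tag{1.5}$$

In local trivialisations of $A$, the $c_j$ are integral over $\mathcal O_Z$. To see this, note that the chains of given length and directions form a scheme that is finite over $Z$, via the starting point. The value of $\sigma$ at the end point, transported back by $\varphi$, is regular on this scheme. So each $\sigma(t')$ is integral over $\mathcal O_Z$, and hence so is each $c_j$.

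Adjoining the $c_j$, for all the chosen $\sigma$, gives a finite birational map $Z'\to Z$, with $Z'$ reduced, on which they are regular. By (1.5) they have no common zero on $Z'$.

*Step 2: lowering the dimension.* Let $D\subset Z$ and $D'\subset Z'$ be the conductor subschemes. They have dimension less than $d$, and $\mathcal O_Z=\mathcal O_{Z'}\times_{\mathcal O_{D'}}\mathcal O_D$. Put
$$\Gamma'=(Z'\times_{Z,f}\Gamma\times_{g,Z}Z')_{\rm red},$$
and consider the datum
$$\Gamma'\sqcup D'\rightrightarrows Z'\sqcup D,$$
in which the two maps on $D'$ are $D'\subset Z'$ and $D'\to D$. It inherits (F) and (I). It has the same invariant sections as $\mathcal G$, because $\Gamma'$ surjects onto the reduced scheme $\Gamma$.

Let $\Gamma_1$ be the union of the $d$-dimensional components of $\Gamma'$. Let $\Gamma_2$ be the union of its other components, together with $D'$. The $c_j$ are invariant at the generic points of $\Gamma_1$, and so on all of $\Gamma_1$. No condition is imposed on $D$ by $\Gamma_1$. Hence the datum restricted to $\Gamma_1$ is free.

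Form $q:Z'\sqcup D\to Z_1$ as in (1.1). The datum $\Gamma_2\rightrightarrows Z_1$ satisfies (F) and (I), and $\dim\Gamma_2<d$, so it is free by induction. Its invariant sections pull back to sections that are invariant on both $\Gamma_1$ and $\Gamma_2$. As $\Gamma'$ is reduced, they are invariant on $\Gamma'\sqcup D'$. ∎

## §2 Proof of (0.1)

We may again assume that $S$ is local.

**2.1 The datum of a cover.** Let $\pi:Y\to X$ be a proper surjection with $\pi^*L$ semi-ample. After passing to a power, $\pi^*L=\rho^*A$, where $\rho:Y\to Z$ is proper, $\rho_*\mathcal O_Y=\mathcal O_Z$, and $A$ is ample on the projective $S$-scheme $Z$. Take the Stein factorisation
$$Y\times_XY\xrightarrow{\ \tau\ }\Gamma\xrightarrow{(f,g)}Z\times_SZ.$$
The identification of the two pullbacks of $L$ descends along $\tau$ to an isomorphism $\varphi:g^*A\to f^*A$. Since $f^*A\otimes g^*A$ is ample, so are $f^*A$ and $g^*A$. Hence $f$ and $g$ are finite.

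We obtain a gluing datum $\mathcal G(\pi)$. Its invariant sections are the sections on $Y$ whose two pullbacks to $Y\times_XY$ agree.

In place of boundedness we use a condition that plainly passes to closed subspaces:

**(2′)** For every $\Omega$, each $L$-equivalence class in $X(\Omega)$ lies in an $L$-trivial closed subset of $X_\Omega$.

**2.2 Lemma.** *In the situation of (2.1), condition (2′) holds iff the classes in $Z(\Omega)$ are finite for every $\Omega$. It holds if $L$-equivalence is bounded.*

*Proof.* For $z\in Z(\Omega)$ put $F_z=\pi(\rho^{-1}z)$. This set is closed, connected and $L$-trivial, so it lies in one $L$-equivalence class. Every irreducible $L$-trivial curve is the image of an irreducible curve in $Y_\Omega$, and so lies in some $F_z$. Points $z,z'$ are joined by an edge iff $F_z$ meets $F_{z'}$.

The $L$-equivalence classes are therefore the sets $\bigcup_{z\in O}F_z$, with $O$ a class in $Z(\Omega)$. One recovers $O$ by applying $\rho\pi^{-1}$. Since $A$ is ample, $\rho\pi^{-1}$ takes $L$-trivial closed sets to finite sets. The first assertion follows.

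Suppose $L$-equivalence on $X_{\bar s}$ is bounded by $N$. Then equivalent points of $Z(\overline{\kappa(s)})$ are joined by chains of length at most $N+1$. So the classes have at most $N'$ elements, for some $N'$. By the Nullstellensatz, $N'+1$ distinct equivalent points over an extension $\Omega$ would give such a configuration over $\overline{\kappa(s)}$. Hence the same bound holds over $\Omega$. ∎

**2.3 Lemma.** *If (2′) holds and $L$ is torsion on reduced $L$-trivial curves, then $\mathcal G(\pi)$ satisfies (F).*

*Proof.* By (2.2) and (0.8) we need only consider a loop over $\overline{\kappa(s)}$, with successive vertices $z_1,\dots,z_r$. Lift each edge to a pair of points of $Y_{\bar s}$ with the same image in $X_{\bar s}$. This marks two points in each fibre $\rho^{-1}(z_i)$. Join them by a connected reduced curve $C_i$ in that fibre.

The union of the $\pi(C_i)$ lies in the base change of a reduced $L$-trivial curve of $X_s$. So some $L^m$ has a trivialisation on it. This is constant on $C_i$, and thus gives a generator of $A^m$ at $z_i$. Consecutive generators are matched by $\varphi$. Hence the multiplier is an $m$-th root of unity. ∎

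To obtain (I) we must pass from curves to formal neighbourhoods of arbitrary $L$-trivial sets. We use a Lefschetz type lemma.

**2.4 Lemma.** *Let $N$ be a coherent sheaf on an algebraic space proper over an algebraically closed field of characteristic zero. There is a coherent subsheaf $N_1\subset N$ such that $\dim\operatorname{Supp}(N/N_1)\le1$ and $H^1(N_1)\to H^1(N)$ is zero.*

*Proof.* Call a subsheaf *large* if the quotient has support of dimension at most one. By dévissage, $N$ has a filtration whose quotients are ideal sheaves on integral closed subspaces. Any subsheaf inherits such a filtration of no greater length. We induct on the length.

Suppose $0\to N'\to N\to N''\to0$ is exact, with $N'$ and $N''$ of smaller length. Choose $N_1'\subset N'$ as in the lemma. By Artin–Rees there is a large $N_2\subset N$ with $N_2\cap N'\subset N_1'$. Apply the lemma to the image $N_2''$ of $N_2$ in $N''$, and let $N_1\subset N_2$ be the preimage of the resulting subsheaf.

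The image in $H^1(N_2)$ of a class in $H^1(N_1)$ dies in $H^1(N_2'')$. So it comes from $H^1(N_2\cap N')$, and hence dies in $H^1(N)$.

It remains to treat a non-zero ideal $N\subset\mathcal O_V$, with $V$ integral of dimension $r$. If $r\le1$ take $N_1=0$. Otherwise choose a birational $\nu:V'\to V$, with $V'$ smooth and projective, such that $N\mathcal O_{V'}$ is invertible. Put $N^+=\nu_*(N\mathcal O_{V'})\supset N$.

By Krull's intersection theorem and the finite dimensionality of $H^0$, there is an ideal $\mathfrak a\subset\mathcal O_V$ of finite colength with
$$H^0\big(\mathfrak a\cdot(N^+/N)\big)=0.$$
Blowing up further does not change $N^+$, so we may assume $\mathfrak a\mathcal O_{V'}$ is invertible. The module $\bigoplus_n\nu_*(\mathfrak a^nN\mathcal O_{V'})$ is finitely generated over $\bigoplus_n\mathfrak a^n$ [EGA III, 3.3.2]. So for large $n$ the line bundle $B=\mathfrak a^nN\mathcal O_{V'}$ satisfies $\nu_*B\subset\mathfrak aN^+$.

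Let $C'\subset V'$ be a complete intersection of $r-1$ sufficiently ample divisors. The Koszul resolution, Serre duality and Serre vanishing give $H^1(V',I_{C'}\otimes B)=0$. Thus $P=\nu_*(I_{C'}\otimes B)$ is a large subsheaf of $N^+$ with $H^1(P)=0$.

Set $N_1=N\cap P$. Then $P/N_1$ embeds in $\mathfrak a\cdot(N^+/N)$, and so has no sections. Therefore $H^1(N_1)=0$. ∎

**2.5 Lemma.** *Assume (1), (2′) and (3). Let $s$ have characteristic zero, and let $F\subset X_s$ be a reduced $L$-trivial closed subspace. Let $F=F_1\subset F_2\subset\cdots$ be its infinitesimal neighbourhoods in $X\times_S\operatorname{Spec}\mathcal O_{S,s}$. Then for some $m>0$ the bundles $L^m|_{F_n}$ have a compatible system of trivialisations.*

*Proof.* We may assume $F$ is connected. Choose a coefficient field $\kappa\subset\widehat{\mathcal O}_{S,s}$, so that each $F_n$ is proper over $\kappa$. Put $k=\bar\kappa$ and $F_n'=F_n\otimes_\kappa k$.

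*Choice of $m$.* Let $G\subset Y_{\bar s}$ be the reduced preimage of $F_1'$. The set $\rho(G)$ is finite. By (2.3), one integer $m>0$ kills all multipliers in the classes meeting $\rho(G)$. Transport along chains then gives generators of $A^m$ at the points of these classes, matched by $\varphi$. They pull back to a trivialisation $\sigma$ of $L^m|_G$. It takes equal values at any two $k$-points with the same image in $X_{\bar s}$.

*The same $m$ works for all curves.* Let $C\subset F_n'$ be a connected closed subspace of dimension at most one. It lies in the base change of a curve in $F_n$. So by (3), $L^{mr}|_C$ has a trivialisation $e$ for some $r>0$.

Let $G_C$ be the reduced preimage of $C$ in $G$. The function $\sigma^r/e$ on $G_C$ is locally constant, and constant on the fibres over $C$. As $C$ is connected and $G_C\to C$ is closed and surjective, it is constant. Rescale $e$ so that $\sigma^r=e$.

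The $r$-th roots of $e$ in $L^m|_C$ form a finite étale cover $\widetilde C\to C$, and $\sigma$ defines a map $G_C\to\widetilde C$. Its reduced image is finite over $C$ and bijective on $k$-points, so it maps to $C$ by a universal homeomorphism. By topological invariance of the étale site, $\widetilde C\to C$ has a section. Thus $L^m|_C$ is trivial.

*Extension to $F_n$.* Let $x\in F_n'(k)$, and apply (2.4) on $F_n'$ to $N=\mathfrak m_xL^m$. The quotient $L^m/N_1$ is $L^m|_C$ for some closed $C\ni x$ of dimension at most one. We have just seen that it has a generator. Since $H^1(N_1)\to H^1(N)$ is zero, the value of this generator at $x$ lifts to $H^0(F_n',L^m)$. So $L^m$ is globally generated on $F_n'$, and hence on $F_n$.

In particular $L^m|_F$ is trivial, being globally generated and numerically trivial. As $F$ is reduced and connected, every non-zero section of it is a generator. The finite dimensional spaces $H^0(F_n,L^m)$ all have non-zero image in $H^0(F,L^m)$. By the Mittag-Leffler property, some non-zero section lifts to their inverse limit. ∎

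*Proof of (0.1).* Suppose $L$ is semi-ample, and consider the map to projective space given by a power of $L$. Condition (1) is clear. An $L$-trivial curve has finite image, which gives (3). On $X_{\bar s}$ the $L$-equivalence classes are the connected components of the fibres. These have a bounded number of irreducible components, and any two points of one component lie on an irreducible curve in it. This gives (2).

For the converse we assume only (1), (2′) and (3), which suffices by (2.2). These conditions pass to closed subspaces. By Noetherian induction we may assume that $L$ is semi-ample on every closed subspace other than $X$.

*Case 1: $X$ is not reduced.* Choose a non-zero ideal $\mathcal N$ of square zero, defining $X_0\subset X$. After passing to a power, $L|_{X_0}=\rho^*A$ for a proper $\rho:X_0\to Z$ with $\rho_*\mathcal O_{X_0}=\mathcal O_Z$ and $A$ ample. Put $M=R^1\rho_*\mathcal N$. The sequences
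$$0\to\mathcal N\otimes L^m\to L^m\to L^m|_{X_0}\to0$$
have connecting maps $\delta:A^m\to M\otimes A^m$. Computing with local lifts and using $\mathcal N^2=0$, one sees that these form a derivation of $A$.

We check (I) for $\delta$. Let $z$ be a closed point of a characteristic zero fibre $Z_s$. Localise at $s$, and let $J\subset\mathcal O_X$ be the ideal of $F=\rho^{-1}(z)_{\rm red}$. By Artin–Rees and the theorem on formal functions, the completion of $\delta$ at $z$ is the inverse limit of the connecting maps
$$H^0\big(L^m\otimes\mathcal O_X/(J^n+\mathcal N)\big)\to H^1\big(L^m\otimes\mathcal N/(\mathcal N\cap J^n)\big).$$
The trivialisations in (2.5) restrict to a generator of $A^m\otimes\widehat{\mathcal O}_{Z,z}$. This generator lifts to each $L^m\otimes\mathcal O_X/J^n$, so all these connecting maps kill it. Thus (I) holds.

By (1.4), some $A^m$ is generated by sections $\sigma$ with $\delta\sigma=0$. Replacing them by powers, we may assume $H^1(Z,\rho_*\mathcal N\otimes A^m)=0$. The Leray spectral sequence then shows that
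$$H^1(X,\mathcal N\otimes L^m)\to H^0(Z,M\otimes A^m)$$
is injective. The obstruction to lifting $\sigma$ to $X$ maps to $\delta\sigma=0$. So every $\sigma$ lifts, and $L$ is semi-ample.

*Case 2: $X$ is reduced.* Replacing $\pi$ by the finite part of its Stein factorisation, we may assume it is finite. Let $\mathcal C$ be the equaliser of the two maps from $\pi_*\mathcal O_Y$ to the direct image of $\mathcal O_{Y\times_XY}$. Then $\mathcal O_X\subset\mathcal C$, with equality on the dense open set over which $\pi$ is flat.

Let $\mathcal K$ be the annihilator of $\mathcal C/\mathcal O_X$. By Artin–Rees, for large $n$,
$$\mathcal C\cap\mathcal K^n\pi_*\mathcal O_Y\subset\mathcal K\mathcal C\subset\mathcal O_X. \tag{2.6}$$
Let $D\subsetneq X$ be defined by $\mathcal K^n$. By induction $L$ is semi-ample on $Y'=Y\sqcup D$. We now use the notation of (2.1) for the cover $\pi':Y'\to X$.

The datum $\mathcal G(\pi')$ satisfies (F) by (2.3). To check (I) for a set $E$, apply (2.5) to $F=\pi'(\rho^{-1}E)$. Pulling back to $Y'$ and applying the theorem on formal functions to $\rho$, we get generators $e_z$ for $z\in E$. If $f(\gamma),g(\gamma)\in E$, the two pullbacks agree on the formal neighbourhood of $\tau^{-1}(\gamma)$, since both come from $X$. By the theorem on formal functions for $\tau$, they agree over $\widehat{\mathcal O}_{\Gamma,\gamma}$.

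So $\mathcal G(\pi')$ is free by (0.9). An invariant section gives a section $\sigma$ of $\mathcal C\otimes L^m$ and a section $\sigma_D$ of $L^m|_D$ that agree on $Y\times_XD$. Locally lift $\sigma_D$ to a section $\tilde\sigma$ on $X$. By (2.6), $\sigma-\tilde\sigma$ is also a section on $X$. Hence $\sigma$ descends to $X$, and $L$ is semi-ample.

Non-reduced curves were used only in (2.5), and so only over points of characteristic zero. ∎

## §3 Proofs of the corollaries

*Proof of (0.2).* The first statement implies the second. The second implies the third, because every one dimensional irreducible $L$-trivial curve lies in $\mathbb E(L)$, also after extension to the algebraic closure.

Assume the third. By [Birkar17, Theorem 1.4], there is a closed subscheme $W$ with $W_{\rm red}=\mathbb E(L)$ such that $L$ is semi-ample iff $L|_W$ is. Apply (0.1) to the map from the normalisation of $\mathbb E(L)$ to $W$. ∎

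*Proof of (0.3).* In (2.1), $\rho$ sends each geometric fibre of $\pi$ to a point, since that fibre is connected and $\pi^*L$ is trivial on it. So the classes in $Z(\Omega)$ are single points, and (2′) holds by (2.2). The proof of (0.1) used only (2′). ∎

*Proof of (0.4).* If $L$ is semi-ample, the associated map sends the closure of a class to a point. So the condition is necessary.

Conversely, the condition implies (3), because a connected $L$-trivial curve lies in a thickening of the closure of a class. It also makes these closures $L$-trivial. By the proof of (2.2), the classes in $Z(k)$ are finite.

The datum $\mathcal G(\pi)$ is defined over a finitely generated subfield $k_0\subset k$. For $z\in Z(\Omega)$, the whole class of $z$ is defined over the algebraic closure of $k_0(z)$, since $f$ and $g$ are finite. This field embeds in $k$ over $k_0$, so the class is finite. Thus (2′) holds by (2.2), and $L$ is semi-ample. ∎

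## §4 Counterexamples

**4.1 Construction.** The following is a variant of the construction in [Keel03, §5]. Take a gluing datum over an algebraically closed field $k$, with $Z$ and $\Gamma$ smooth and $Z$ connected. Choose embeddings $i,j:\Gamma\to\mathbb P^N$ with disjoint images and $i^*\mathcal O(1)\cong j^*\mathcal O(1)$.

Let $X$ be obtained from $Y=Z\times\mathbb P^N$ by identifying the disjoint subschemes $(f,i)(\Gamma)$ and $(g,j)(\Gamma)$; see [Ferrand03]. By means of $\varphi$, the pullback of $A$ descends to a line bundle $L$ on $X$. The ample bundle $A\boxtimes\mathcal O(1)$ descends too, so $X$ is projective. Its normalisation is $Y$. It is seminormal, since its functions are the functions on $Y$ with equal values at identified points.

The bundle $L|_Y$ is semi-ample. Sections of $L^m$ are invariant sections of $A^m$, so $L$ is semi-ample iff the datum is free. The $L$-equivalence classes are the images of the sets $O\times\mathbb P^N$, for classes $O\subset Z(k)$.

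**4.2 Example.** *In characteristic zero, (3) cannot be restricted to reduced curves, even for seminormal $X$.*

This is a projective relative of the examples in [Kollár12, §2], which go back to Holmann. Let $Z=\mathbb P^3$, with coordinates $s,t,x,y$, and let $A=\mathcal O(1)$. Let $\Gamma$ be the disjoint union of the planes $y=0$, $x=0$ and $x=y$, and let $f$ be the inclusion on each. Define $g$ and $\varphi$ by the linear involutions
$$(s,t,x,y)\mapsto(s,t,-x,-y)\quad\text{on the first two planes},$$
$$(s,t,x,y)\mapsto(s,t+x,-x,-y)\quad\text{on the third}.$$
The planes meet only along the line $\ell:x=y=0$, where all three involutions are the identity. So classes have at most two points, and multipliers are $\pm1$. In particular $L$-equivalence is bounded.

Each $L$-equivalence class, with its reduced structure, consists of one or two copies of $\mathbb P^N$ glued at finitely many points. The two branches at a point $\gamma$ meet in the scheme $f^{-1}(f(\gamma))\cap g^{-1}(g(\gamma))$, which is reduced because $f$ is unramified. So sections on the branches glue as soon as their values agree. Thus $L^2$ is trivial on each reduced class, and hence on every reduced $L$-trivial curve.

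Now let $h$ be an invariant form of degree $m>0$. Along $\ell$, the first two planes force $\partial_xh=\partial_yh=0$. The third forces $\partial_th=2(\partial_xh+\partial_yh)=0$. So $h|_\ell$ is a multiple of $s^m$, and $h$ vanishes at $(0:1:0:0)$. Therefore $L$ is not semi-ample.

**4.3 Example.** *Over $\mathbb C$, conditions (1) and (3) do not imply semi-ampleness.*

Let $Z=\Gamma=\mathbb C/\mathbb Z[\sqrt{-1}]$, and let $f,g$ be multiplication by $2\pm\sqrt{-1}$. Let $A$ be the line bundle of the origin. The kernels of $f$ and $g$ have odd order $5$, so $f^*A\cong A^5\cong g^*A$. Fix a generator of $A$ at the origin, and normalise all isomorphisms there.

If $x$ is not torsion, the $n+1$ points $f^ag^{n-a}x$, for $0\le a\le n$, are distinct and equivalent. So the classes cannot lie in the fibres of a finite map, and the datum is not free.

The loops of given length $r$ and given directions form a closed subgroup $H\subset\Gamma^r$. The multiplier $u$ is $1$ on the identity component of $H$. The isomorphisms $[n]^*A\cong A^{n^2}$ commute with $\varphi$, so $u(nh)=u(h)^{n^2}$. Hence all multipliers are roots of unity.

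Give $A$ a hermitian metric with translation invariant curvature. Then $\varphi$ is an isometry, as the two pulled back metrics have the same curvature and agree at the origin.

Let $C\subset X$ be an $L$-trivial curve. Its preimage is supported in $E\times\mathbb P^N$ for a finite set $E\subset Z$. Only finitely many edges join points of $E$. So for some $m$ there are unit vectors in $A^m$, at the points of $E$, that are matched by $\varphi$.

The vector at $z$ extends uniquely to a local holomorphic frame $e_z$ with $\log|e_z|^2=-c|w-z|^2$. Here $w$ is the flat coordinate and $c$ is determined by the curvature. Near an edge $\gamma$ joining points of $E$, the frames $f^*e_{f(\gamma)}$ and $\varphi(g^*e_{g(\gamma)})$ have the same norm, and the same value at $\gamma$. They are therefore equal. So $L^m$ is holomorphically trivial near $C$, and $L^m|_C$ is trivial by GAGA.

**4.4 Example.** *Over $k=\overline{\mathbb F}_p$, boundedness cannot be weakened to the requirement that each class be closed and $L$-trivial. So (0.4) fails there.*

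Let $Z=\Gamma=\mathbb P^2$ and $A=\mathcal O(1)$, with
$$f=(x^p:y^p:z^p),\qquad g=(y^p:x^p+yz^{p-1}:z^p).$$
The classes in $Z(\Omega)$ are the orbits of the bijection
$$\psi(x:y:z)=\big(y:x+(yz^{p-1})^{1/p}:z\big).$$
This map permutes each finite set $\mathbb P^2(\mathbb F_q)$, so all classes in $Z(k)$ are finite. Every $L$-equivalence class is thus closed and $L$-trivial, and $L$ is torsion on every subscheme supported in it.

Over the algebraic closure of $k(t)$, the forward orbit of $(0:t:1)$ consists of the points $(x_n:x_{n+1}:1)$, where
$$x_0=0,\qquad x_1=t,\qquad x_{n+2}=x_n+x_{n+1}^{1/p}.$$
By induction, $x_{n+1}$ lies in $k(t^{1/p^n})$ but not in $k(t^{1/p^{n-1}})$ for $n\ge1$. So this orbit is infinite, (F) fails, and $L$ is not semi-ample.
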